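\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}

\title{A Short Proof of Global Universality\\ for Products of Many Large Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a product of $N$ independent $n\times n$ matrices whose entries, multiplied by $\sqrt n$, are i.i.d.\ with mean zero, variance one, finite fourth moment and bounded density. Hanin and Jiang proved a non-asymptotic bound showing that its singular values, raised to the power $2/N$, equidistribute in $[0,1]$ as soon as both $n$ and $N$ are large. We give a short proof of their theorem, which also removes a factor $\log n$ from the exponent in the tail bound. The idea is to work with the coefficients of the characteristic polynomial. Each coefficient is built from norms of random projections by taking products and averages, and both operations respect the mean and a bound on one negative moment. Markov's inequality then gives the required concentration. We need no information on singular vectors and no quantitative ergodic theorem. Apart from elementary probability and linear algebra, the only result we quote is the Berry--Esseen inequality.
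\end{abstract}

\section{Introduction}

Let $W_1,\dots,W_N$ be independent real $n\times n$ matrices such that each $\sqrt n\,W_t$ has i.i.d.\ entries with law $\mu$, and put
\[
X=X_{N,n}=W_N\cdots W_1 .
\]
We work throughout under the following hypothesis.

\begin{condition}\label{cond}
The law $\mu$ is centered, has variance $1$ and fourth moment at most $M_4<\infty$, and admits a Lebesgue density that is at most $K_\infty<\infty$.
\end{condition}

\noindent Let $s_1\ge\dots\ge s_n$ be the singular values of $X$, and set
\[
x_i=s_i^{2/N},\qquad \rho_{N,n}=\frac1n\sum_{i=1}^n\delta_{x_i}.
\]
We compare $\rho_{N,n}$ with the uniform law $\mathrm U_{[0,1]}$ in the Kolmogorov--Smirnov distance $d_{KS}$, the supremum distance between distribution functions.

\begin{theorem}\label{thm}
Assume Condition~\ref{cond}. There is a constant $C_*$, depending only on $M_4$ and $K_\infty$, such that whenever $\eps\in(0,1/2)$, $N\ge 32\,\eps^{-2}$ and $n\ge C_*\,\eps^{-2}\log(1/\eps)$,
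\begin{equation}\label{eq:main}
\P\left(d_{KS}(\rho_{N,n},\mathrm U_{[0,1]})>\eps\right)\le \exp\left\{-nN\eps^2/640\right\}.
\end{equation}
\end{theorem}

Hanin and Jiang \cite[Theorem 1]{HJ} obtained the bound $c_3\exp\{-c_4nN\eps^2/\log n\}$ for $N>c_1\eps^{-2}$ and $n>c_2\eps^{-2}\log(1/\eps)$. Since we may take $C_*$ large enough to force $n\ge3$, Theorem~\ref{thm} contains their result, with $c_1=32$, $c_2=C_*$, $c_3=1$ and $c_4=1/640$. Our main purpose is the proof, which is simpler than theirs in three respects.

\begin{itemize}
\item \textbf{No supremum over frames.} The product $s_1\cdots s_k$ is the largest factor by which $X$ expands a $k$-dimensional volume. The central step of \cite{HJ} compares this supremum with the expansion of one fixed frame, through small-ball estimates for singular vectors and for Haar-distributed frames. We replace that step by the deterministic inequality \eqref{eq:sandwich}.
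\item \textbf{Two moments suffice.} We never pass to sub-exponential increments or to a martingale tail inequality. We carry a mean and a negative moment through the product and apply Markov's inequality at the end. This is also why the factor $\log n$ disappears.
\item \textbf{Elementary anti-concentration.} The argument in \cite{HJ} rests on the Rudelson--Vershynin bound for densities of projections \cite{RV15}, which in turn uses the Brascamp--Lieb inequality. A fourth moment computation and a one-dimensional estimate turn out to be enough.
\end{itemize}

\subsubsection*{Outline of the Article.}
Section~\ref{sec:related} reviews earlier work and records which ideas are borrowed. Section~\ref{sec:outline} reduces Theorem~\ref{thm} to two propositions, and Section~\ref{sec:disc} comments on the scope of the argument. Section~\ref{sec:aux} lists the standard tools, and Section~\ref{sec:proofs} contains the remaining proofs.

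\section{Related works}\label{sec:related}

For fixed $n$, the study of $X_{N,n}$ as $N\to\infty$ begins with Furstenberg and Kesten \cite{FK}. Newman \cite{Newman} computed the Lyapunov exponents for Gaussian entries. Isopi and Newman \cite{IN} found the uniform limit, in its equivalent form as a triangle law, for entries with finite fourth moment and bounded density, letting first $N$ and then $n$ tend to infinity. The opposite order of limits belongs to free probability and was treated by Kargin \cite{Kargin} and Tucci \cite{Tucci}.

For $n$ and $N$ growing together, Hanin and Paouris \cite{HP} proved a non-asymptotic theorem for real Gaussian entries and conjectured that similar results hold under Condition~\ref{cond}. The paper \cite{HJ} established this for the global law. It is the work closest to ours and contains the only earlier proof that we know. We keep one part of it. The statements of Lemmas~\ref{lem:proj} and~\ref{lem:factor} below are essentially in \cite[Sections 6.1 and 6.2]{HJ}. So are the quadratic majorant that ends the proof of the first, and the combination of a row-by-row expansion, Cauchy--Binet and Jensen's inequality that proves the second. We prove both lemmas in full. The row-by-row expansion is Girko's method of perpendiculars; see \cite{NV}.

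Our use of the characteristic polynomial has a deterministic counterpart in finite free probability \cite{MSS}. Fujie and Ueda \cite[Section 3]{FU} locate the roots of high finite free multiplicative powers of a polynomial by comparing elementary symmetric functions with their largest terms, as we do in \eqref{eq:sandwich}. In their Laguerre example the limiting roots are the numbers $q_i$ below. By Proposition~\ref{prop:moments}, the polynomial in that example is the expected characteristic polynomial of $X^TX$. Here we apply the comparison to the random polynomial itself.

\section{Main ideas and proof outline}\label{sec:outline}

The proof has three steps. For $1\le i,k\le n$ define
\[
q_i=\frac{n-i+1}{n},\qquad p_k=q_1\cdots q_k=\binom nk\frac{k!}{n^k}.
\]
For an $n\times k$ matrix $A$ let $D(A)=\det(A^TA)$. For $J\subseteq\{1,\dots,n\}$ let $E_J$ be the $n\times|J|$ matrix whose columns are the standard basis vectors indexed by $J$.

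\paragraph{Step 1: From singular values to the characteristic polynomial.}
The $k$-th elementary symmetric function of the eigenvalues of $X^TX$ is the sum of its principal $k\times k$ minors. We normalize it as
\begin{equation}\label{eq:Z}
Z_k:=\frac{1}{\binom nk}\sum_{|J|=k}\frac{\prod_{i\in J}s_i^2}{p_k^N}
=\frac{1}{\binom nk}\sum_{|J|=k}\frac{D(XE_J)}{p_k^N}.
\end{equation}
The first sum has at most $2^n$ terms, the largest of which is $(x_1\cdots x_k/p_k)^N$. Therefore
\begin{equation}\label{eq:sandwich}
Z_k\le\left(\frac{x_1\cdots x_k}{q_1\cdots q_k}\right)^N\le 2^nZ_k .
\end{equation}
The factor $2^n$ is harmless, because we can afford an error of order $nN\eps^2$ in the logarithm and $N\eps^2$ is large.

\paragraph{Step 2: Two moments of $Z_k$.}
Call an almost surely positive random variable $Z$ \emph{$L$-balanced} if
\[
\E Z=1\qquad\text{and}\qquad \E Z^{-1/10}\le L .
\]
The second sum in \eqref{eq:Z} involves only fixed frames, and each of its terms factors over $W_1,\dots,W_N$. This leads to the following estimate, proved in Section~\ref{sec:step2}.

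\begin{proposition}\label{prop:moments}
Under Condition~\ref{cond} there is $C_0=C_0(M_4,K_\infty)>0$ such that $Z_k$ is $(en)^{C_0N}$-balanced for all $N\ge1$ and $1\le k\le n$.
\end{proposition}

\paragraph{Step 3: From partial products to the distribution function.}
The last step is deterministic. It is proved in Section~\ref{sec:step3} by looking at where the partial sums of $\log(x_i/t)$ are largest.

\begin{proposition}\label{prop:ks}
Let $x_1\ge\dots\ge x_n>0$ satisfy $\big|\sum_{i\le k}\log(x_i/q_i)\big|\le\delta$ for all $1\le k\le n$. Then
\[
d_{KS}\Big(\frac1n\sum_{i=1}^n\delta_{x_i},\ \mathrm U_{[0,1]}\Big)\le 2\sqrt{\frac{\delta}{n}}+\frac2n .
\]
\end{proposition}

\paragraph{Combining the steps.}
Let $s>0$. By Proposition~\ref{prop:moments} and Markov's inequality for $Z_k$ and $Z_k^{-1/10}$,
\[
\P\left(|\log Z_k|>s\right)\le e^{-s}+(en)^{C_0N}e^{-s/10}\le 2(en)^{C_0N}e^{-s/10}.
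\]
If $|\log Z_k|\le s$ for every $k$, then \eqref{eq:sandwich} gives the hypothesis of Proposition~\ref{prop:ks} with $\delta=(s+n)/N$. A union bound over $k$, together with $2n\le(en)^N$, yields
\begin{equation}\label{eq:general}
\P\left(d_{KS}(\rho_{N,n},\mathrm U_{[0,1]})>2\sqrt{\frac{s}{nN}+\frac1N}+\frac2n\right)\le (en)^{(C_0+1)N}e^{-s/10}.
\end{equation}
Theorem~\ref{thm} is the case $s=nN\eps^2/32$, as we check in Section~\ref{sec:end}.

\section{Discussions}\label{sec:disc}

\paragraph{Dependence on $n$ and $N$.}
The law $\mu$ enters Theorem~\ref{thm} only through the threshold for $n$. That threshold has the same order as in \cite{HJ}. It comes from the factor $(en)^{C_0}$ that each matrix contributes to the negative moment. For Gaussian entries, $n$ of order $\eps^{-1}\log(1/\eps)$ already suffices for a tail bound \cite[Theorem 1.2]{HP}. Our argument does not reach that range.

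\paragraph{Use of the hypotheses.}
The identity $\E Z_k=1$ depends on $\mu$ only through its mean and variance. The fourth moment and the density are used only in Lemma~\ref{lem:proj}. No step requires the entries to have the same law, so Theorem~\ref{thm} holds for independent entries that each satisfy Condition~\ref{cond} with common $M_4$ and $K_\infty$.

\section{Review of auxiliary technical results}\label{sec:aux}

\paragraph{Notation.}
We write $|\cdot|$ for the Euclidean norm and $\|\xi\|_4=(\E\xi^4)^{1/4}$. The letter $C$ stands for positive constants that depend only on $M_4$ and $K_\infty$ and may change from line to line.

\paragraph{Averages and products of balanced variables.}

\begin{lemma}\label{lem:rules}
\emph{(a)} An arithmetic mean of $L$-balanced variables is $L$-balanced, whatever their joint law.

\emph{(b)} Let $Y_1,\dots,Y_m$ be adapted to a filtration $(\mathcal F_j)$, and let $L_1,\dots,L_m$ be constants. If each $Y_j$ is almost surely $L_j$-balanced conditionally on $\mathcal F_{j-1}$, then $Y_1\cdots Y_m$ is $L_1\cdots L_m$-balanced.
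\end{lemma}

\begin{proof}
Part (a) follows from the convexity of $y\mapsto y^{-1/10}$, and part (b) from the tower property.
\end{proof}

\paragraph{A fourth moment inequality.}
The next lemma is a simple case of Burkholder's inequality \cite{Burk}.

\begin{lemma}\label{lem:four}
Martingale differences $\xi_1,\dots,\xi_m\in L^4$ satisfy $\|\sum_j\xi_j\|_4^2\le4\sum_j\|\xi_j\|_4^2$.
\end{lemma}

\begin{proof}
Let $S=\xi_1+\dots+\xi_{j-1}$, $a=\|S\|_4$ and $b=\|\xi_j\|_4$. Since $\E S^3\xi_j=0$, H\"older's inequality and $4ab^3\le2a^2b^2+2b^4$ give
\[
\E(S+\xi_j)^4\le a^4+6a^2b^2+4ab^3+b^4\le(a^2+4b^2)^2 .
\]
Take square roots and induct on $j$.
\end{proof}

\paragraph{The Berry--Esseen inequality.}
If $\xi_1,\dots,\xi_n$ are independent and centered with $\sum_j\E\xi_j^2=1$, and $\Phi$ is the standard normal distribution function, then \cite[Section XVI.5]{Feller}
\begin{equation}\label{eq:BE}
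\sup_{x\in\R}\Big|\P\Big(\sum_j\xi_j\le x\Big)-\Phi(x)\Big|\le6\sum_j\E|\xi_j|^3 .
\end{equation}

\section{Remainder of the proofs}\label{sec:proofs}

\subsection{Remaining proofs in Step 2: Derivation of Proposition~\ref{prop:moments}}\label{sec:step2}

We treat first one row, then one matrix, and then the product.

\begin{lemma}\label{lem:proj}
There is $C_0=C_0(M_4,K_\infty)>0$ such that, for $u\sim\mu^{\otimes n}$ and any fixed orthogonal projection $P$ of $\R^n$ of rank $d\ge1$, the variable $Y=|Pu|^2/d$ is $(1+C_0/d)$-balanced.
\end{lemma}

\begin{proof}
We have $P_{jj}\ge0$ and $\sum_jP_{jj}=\sum_{i,j}P_{ij}^2=d$. In particular $\E Y=1$. We claim that
\begin{equation}\label{eq:three}
\Var Y\le \frac Cd,\qquad \P\Big(Y<\frac12\Big)\le \frac{C}{d^2},\qquad \E Y^{-1/5}\le C .
\end{equation}

\emph{The variance.} Write $Y=\Delta+R$, where
\[
\Delta=\frac1d\sum_jP_{jj}u_j^2,\qquad R=\frac2d\sum_ju_j\sum_{i<j}P_{ij}u_i .
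\]
By independence, $\Var\Delta\le M_4/d$. Lemma~\ref{lem:four}, applied to the outer and then to the inner sum in $R$, gives
\[
\|R\|_4^2\le\frac{16}{d^2}\sum_j\|u_j\|_4^2\,\Big\|\sum_{i<j}P_{ij}u_i\Big\|_4^2\le\frac{64M_4}{d^2}\sum_{i<j}P_{ij}^2\le\frac{32M_4}{d}.
\]
Hence $\Var Y\le2\Var\Delta+2\|R\|_4^2\le C/d$.

\emph{The lower tail.} Let $\Delta'=d^{-1}\sum_jP_{jj}\min(u_j^2,M_4)\le\Delta$. Since $\min(y,M_4)\ge y-y^2/(4M_4)$ for $y\ge0$, we have $\E\Delta'\ge3/4$. Lemma~\ref{lem:four} gives $\|\Delta'-\E\Delta'\|_4^2\le4M_4^2/d$. The event $Y<1/2$ forces $\Delta'-\E\Delta'+R<-1/4$, so its probability is at most $4^4\|\Delta'-\E\Delta'+R\|_4^4\le C/d^2$.

\emph{The negative moment.} Let $v$ be a unit vector, $m=\max_j|v_j|$ and $0<r\le1$. We use a standard dichotomy. Conditioning on all coordinates of $u$ except one with $|v_j|=m$ gives the first of the bounds
\[
\P\left(|\langle u,v\rangle|\le r\right)\le 2K_\infty r/m,\qquad
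\P\left(|\langle u,v\rangle|\le r\right)\le r+Cm ,
\]
and \eqref{eq:BE} gives the second, because $\sum_j|v_j|^3\le m$. Using the first when $m\ge\sqrt r$ and the second otherwise, we get $\P(|\langle u,v\rangle|\le r)\le C\sqrt r$. Thus
\[
\E|\langle u,v\rangle|^{-2/5}\le1+C\int_1^\infty z^{-5/4}\,dz\le C .
\]
Now $Y$ is the average of $\langle u,v\rangle^2$ over an orthonormal basis of the range of $P$. So $Y>0$ almost surely, and $\E Y^{-1/5}\le C$ by convexity. This proves \eqref{eq:three}.

To finish, note that the second derivative of $y^{-1/10}$ is less than $1$ on $[1/2,\infty)$. On that interval, Taylor's theorem bounds $y^{-1/10}$ by $1-(y-1)/10+(y-1)^2$, and this quadratic is positive on all of $\R$. By Cauchy--Schwarz and \eqref{eq:three},
\[
\E Y^{-1/10}\le1+\Var Y+\Big(\E Y^{-1/5}\cdot\P\big(Y<\tfrac12\big)\Big)^{1/2}\le1+\frac{C_0}{d}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:factor}
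Let $A$ be a fixed $n\times k$ matrix of rank $k$, and let $G=\sqrt n\,W$ have law $\mu^{\otimes n\times n}$. Then $D(WA)/(p_kD(A))$ is $(en)^{C_0}$-balanced.
\end{lemma}

\begin{proof}
Replacing $A$ by $A(A^TA)^{-1/2}$ does not change the ratio, so assume that $A$ has orthonormal columns. By the Cauchy--Binet formula,
\[
\frac{D(WA)}{p_k}=\frac1{\binom nk}\sum_{|I|=k}\frac{\det(E_I^TGA)^2}{k!}.
\]
By Lemma~\ref{lem:rules}(a), it suffices to treat a single $I$.

Let $g_1,\dots,g_k$ be the rows of $G$ indexed by $I$. The rows of $E_I^TGA$ are $y_j=A^Tg_j\in\R^k$. Let $Q_j$ be the orthogonal projection of $\R^k$ onto $\{y_1,\dots,y_{j-1}\}^\perp$. Then $P_j=AQ_jA^T$ is an orthogonal projection of $\R^n$ determined by $g_1,\dots,g_{j-1}$, and $|P_jg_j|=|Q_jy_j|$ is the distance from $y_j$ to the span of the preceding rows. Computing the volume as base times height gives
\[
\frac{\det(E_I^TGA)^2}{k!}=\prod_{j=1}^kY_j,\qquad Y_j=\frac{|P_jg_j|^2}{k-j+1}.
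\]
If $y_1,\dots,y_{j-1}$ are linearly independent, then $P_j$ has rank $d=k-j+1$. Lemma~\ref{lem:proj} then shows that $Y_j$ is $(1+C_0/d)$-balanced conditionally on $g_1,\dots,g_{j-1}$. In particular $Y_j>0$ almost surely, so by induction the linear independence holds almost surely at every stage. Lemma~\ref{lem:rules}(b) completes the proof, since
\[
\prod_{d=1}^k\Big(1+\frac{C_0}{d}\Big)\le e^{C_0(1+\log k)}\le(en)^{C_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Fix $J$ with $|J|=k$, and let $A_0=E_J$ and $A_t=W_tA_{t-1}$. By Lemma~\ref{lem:factor} and induction, every $A_t$ has rank $k$ almost surely. As $D(A_0)=1$,
\[
\frac{D(XE_J)}{p_k^N}=\prod_{t=1}^N\frac{D(W_tA_{t-1})}{p_k\,D(A_{t-1})}.
\]
By Lemma~\ref{lem:factor}, the $t$-th factor is $(en)^{C_0}$-balanced conditionally on $W_1,\dots,W_{t-1}$. By Lemma~\ref{lem:rules}(b), the product is $(en)^{C_0N}$-balanced. By Lemma~\ref{lem:rules}(a), so is its average over $J$, which is $Z_k$.
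\end{proof}

\subsection{Remaining proofs in Step 3: Derivation of Proposition~\ref{prop:ks}}\label{sec:step3}

Let $F$ be the distribution function of $\frac1n\sum_i\delta_{x_i}$. It vanishes for $t\le0$, and $|F(t)-1|\le|F(1)-1|$ for $t\ge1$. We may therefore fix $t\in(0,1]$ and bound $|F(t)-t|$. Put
\[
a=\#\{i:x_i>t\}=n-nF(t),\qquad b=\#\{i:q_i>t\}=n-\lfloor nt\rfloor,\qquad m=|a-b|,
\]
so that $|F(t)-t|\le(m+1)/n$. For $0\le k\le n$ let
\[
f(k)=\sum_{i\le k}\log\frac{x_i}{t},\qquad h(k)=\sum_{i\le k}\log\frac{q_i}{t}.
\]
By hypothesis $|f-h|\le\delta$. The $x_i$ are decreasing, so $f$ is maximal at $a$. Hence $h(b)-h(a)\le2\delta$.

On the other hand, $h(b)-h(a)$ is the sum of $|\log q_i-\log t|$ over the $m$ indices $i$ with $\min(a,b)<i\le\max(a,b)$. These $q_i$ lie on one side of $t$ and are spaced $1/n$ apart. Since $|\log q-\log t|\ge|q-t|$ for $q,t\in(0,1]$,
\[
2\delta\ge h(b)-h(a)\ge\sum_{j=0}^{m-1}\frac jn=\frac{m(m-1)}{2n}.
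\]
Thus $m\le1+2\sqrt{n\delta}$, and $|F(t)-t|\le2\sqrt{\delta/n}+2/n$. \qed

\subsection{Completion of Proof of Theorem~\ref{thm}}\label{sec:end}

Let $\ell=\log(1/\eps)>1/2$ and $n_0=C_*\eps^{-2}\ell$, with $C_*\ge1$. Then $n_0\ge1$ and $\log(en_0)\le(3+2\log(eC_*))\,\ell$. The function $y/\log(ey)$ increases on $[1,\infty)$, so for $n\ge n_0$,
\begin{equation}\label{eq:nlarge}
\frac{n\eps^2}{\log(en)}\ge\frac{C_*}{3+2\log(eC_*)}\ge640(C_0+1),
\end{equation}
where the last inequality holds once $C_*$ is large enough in terms of $C_0$. In particular $2/n\le\eps/2$.

Take $s=nN\eps^2/32$ in \eqref{eq:general}. Since $1/N\le\eps^2/32$, the threshold there is at most $2\sqrt{\eps^2/16}+\eps/2=\eps$. By \eqref{eq:nlarge}, the right-hand side of \eqref{eq:general} is at most
\[
\exp\left\{\frac{nN\eps^2}{640}-\frac{nN\eps^2}{320}\right\}=\exp\left\{-\frac{nN\eps^2}{640}\right\}.
\]
This is \eqref{eq:main}. \qed

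\end{document}
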